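# Theta invariants of lens spaces from the glued propagator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Mnev and Wernli computed the two-loop term of split Chern–Simons theory on a lens space by gluing the BV-BFV states of two solid tori. We give a short, self-contained evaluation that treats all splittings of the Lie algebra at once. Gluing the propagators first produces a closed formula, which reduces the problem to three elementary integrals over a disk. For Manin triples we recover their result. For general splittings we find the same three additional terms, but two of the printed coefficients have to be corrected.

## 1. Introduction

This note concerns the weight of the Theta graph, the two-loop term of perturbative Chern–Simons theory. It gives the first of the invariants of framed 3-manifolds studied in [AS94, Kon94, KT99]. The BV-BFV formalism [CMR18] makes such terms accessible by cutting and gluing, and in [CMW18] this was carried out for lens spaces.

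That computation lists the diagrams on the solid torus, integrates over their bulk vertices, and pairs the resulting distributions on products of up to four boundary tori. The main integrals are deferred to the thesis [Wer18]. We know of no other derivation. Here we integrate over the boundary first, so that the state on the solid torus never has to be computed.

### 1.1. Main results

Let $((x))=x-\lfloor x\rfloor-\frac12$ and

$$f(x)=((x))\cos 2\pi x-\tfrac1\pi\sin (2\pi x)\,\log|2\sin\pi x|$$

for $x\notin\mathbb Z$, and let both functions vanish on $\mathbb Z$. For $\varphi=\begin{pmatrix}m&p\\ n&q\end{pmatrix}\in SL_2(\mathbb Z)$ with $p\ge1$, put

$$s(q,p)=\sum_{k=0}^{p-1}((k/p))((qk/p)),\qquad H_{1/p}=\sum_{k\ge1}\frac1{k(pk+1)},$$

$$F=\sum_{k=0}^{p-1}((k/p))\big(f(qk/p)+f(mk/p)\big).$$

Thus $s(q,p)$ is the Dedekind sum and $H_{1/p}$ is the harmonic number of index $1/p$.

**Theorem 1.1.** *Let $\mathfrak g=V\oplus W$ be a splitting of a quadratic Lie algebra into maximal isotropic subspaces. The two-loop term of split Chern–Simons theory on the lens space glued by $\varphi$ is*

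$$w_2=e(\mathfrak g)\,w_{\rm op}+e'(\mathfrak g)\,w_{\rm al},$$

*where $e,e'$ are defined in (2.1) and*

$$w_{\rm op}=\frac12 s(q,p)+\frac{q+m}{12p},\qquad 
w_{\rm al}=\frac12\Big(s(q,p)-F+\frac{q+m}{2\pi^2}H_{1/p}\Big).$$

*If $V$ and $W$ are subalgebras, then $w_2=e(\mathfrak g)\,w_{\rm op}$.*

This covers every case of [CMW18, Theorem 1.1], and the formula for Manin triples is the same. **The second formula is a correction.** The coefficient of $e'(\mathfrak g)$ is printed there as $\frac12s(q,p)+F+\frac{q+m}{2\pi^2}H_{1/p}$, and in that form it is false. Section 5 gives the comparison.

The gluing formula for propagators is due to Cattaneo, Mnev and Reshetikhin [CMR18, Appendix D], and we rederive the case we need. In [CMW18] it serves to interpret the answer after the computation. Our rotating coordinates are suggested by the equivariant treatment of the disk in [CF08]. Lescop [Les15] earlier computed the Theta invariant from a different explicit propagator adapted to a Heegaard splitting. The new steps here are the closed formula of Proposition 3.3 and the averaging argument of Section 4.3.

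### 1.2. Plan of the paper

Section 2 fixes the Feynman rules. Section 3 defines $w_2$ and computes the glued propagator. Section 4 proves the theorem, and Section 5 compares it with [CMW18]. From that paper we take only the definition of the quantity to be computed.

## 2. Split Chern–Simons theory on the solid torus

### 2.1. The action

We follow the setting of [CMW17, CMW18] and omit wedge signs. Choose dual bases $\xi_i$ of $V$ and $\xi^i$ of $W$, and let $c=\langle\cdot,[\cdot,\cdot]\rangle$. The superfield $\mathsf C=\mathsf A^i\xi_i+\mathsf B_i\xi^i$ has odd components $\mathsf C^I$. The action is $\int(\mathsf B_i\,d\mathsf A^i+\mathcal V)$, where $\mathcal V=\frac16c_{IJK}\mathsf C^I\mathsf C^J\mathsf C^K$. Summing over repeated indices, set

$$e(\mathfrak g)=c(\xi_i,\xi_j,\xi^k)\,c(\xi^i,\xi^j,\xi_k),\qquad e'(\mathfrak g)=c(\xi_i,\xi_j,\xi_k)\,c(\xi^i,\xi^j,\xi^k).\tag{2.1}$$

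If $V$ or $W$ is a subalgebra, isotropy gives $e'(\mathfrak g)=0$.

### 2.2. The propagator

On the unit disk $D$ let

$$\psi=\frac{\bar z\,dz-z\,d\bar z}{4\pi i},\qquad \mu=d\psi,\qquad 
\eta_D(z_1,z_2)=\frac1{2\pi}\,d\arg\big((z_1-z_2)(1-z_1\bar z_2)\big)-\psi_1 .$$

Numerical subscripts indicate the point at which a form is evaluated. The form $\eta_D$ is the propagator of [CF08, (14)]. Give $M=S^1\times D$ the coordinates $(t,z)$, with $t\in\mathbb R/\mathbb Z$, and orient it by $\mu\,dt$. The horizontal propagator is

$$\eta_{12}=\eta_D(z_1,z_2)\,\delta(t_1-t_2)(dt_1-dt_2)-((t_1-t_2))\,\mu_1.\tag{2.2}$$

These are the signs for which the equations required in [CMW18, §4.4] hold, namely $d\eta_D=\delta_D-\mu_1$ and $d\eta_{12}=\delta_M-\mu_1(dt_1-dt_2)$. The formulas displayed in §4.5 of that paper contain sign misprints that violate these equations.

The regularization of [CMW18] is part of the definition of the theory. It declares the product of $\delta(t_1-t_2)(dt_1-dt_2)$ with itself, or with $((t_1-t_2))$, to be zero. Short loops $\eta(x,x)$ are omitted. From (2.2) we get

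$$\eta_{12}^2=0,\qquad \eta_{12}\eta_{21}=-((t_1-t_2))^2\mu_1\mu_2,\qquad \eta_{12}\,\psi_1\,dt_1\,dt_2=0.\tag{2.3}$$

### 2.3. Boundary values

Write $z=e^{2\pi i\theta}$ on $\Sigma=\partial M$. In integrals over $\Sigma$ we use the orientation $dt\,d\theta$. Put

$$\lambda(z)=\frac1\pi\arg(1-z)=-\frac1\pi\operatorname{Im}\sum_{k\ge1}\frac{z^k}{k},\qquad \lambda_\theta(z)=\lambda(ze^{-2\pi i\theta}).$$

The function $\lambda$ is the bounded harmonic function with boundary values $((\theta))$. It has mean zero on every circle centered at $0$. For $|z_2|=1$ we have $z-z_2=-z_2(1-z\bar z_2)$, so

$$\eta_D(z,e^{2\pi i\theta})=d\theta+d\lambda_\theta(z)-\psi(z).\tag{2.4}$$

Here $d$ acts on both $z$ and $\theta$. The coefficient of $d\theta$ is $1+2\operatorname{Re}\sum_{k\ge1}(ze^{-2\pi i\theta})^k$, which is the Poisson kernel. Hence the operator $(E\omega)(x)=\int_{y\in\Sigma}\eta(x,y)\,\omega(y)$ satisfies

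$$E(1)=1,\qquad E(dt)=dt,\qquad E(d\theta)=\psi.\tag{2.5}$$

Indeed, only the first term of (2.2) contributes. The first two identities hold because the Poisson kernel has mass one, and the third because $\lambda$ has mean zero.

### 2.4. The state

The residual fields are a $V$-valued combination $\mathsf a$ of $\mu$ and $\mu\,dt$, and a $W$-valued combination $\mathsf b$ of $1$ and $dt$. Let $\varepsilon=-i\hbar$, and let $(\cdot,\cdot)$ be the integration pairing of $W$-valued with $V$-valued forms on $\Sigma$. Up to a constant factor, the Feynman rules in the $\mathbb A$-representation give the state

$$Z_M=e^{-(\mathsf b,\mathbb A)/\varepsilon}\Big\langle e^{\int_M\mathcal V/\varepsilon}\Big\rangle,\qquad 
\mathsf A=\mathsf a+E\mathbb A+\alpha,\qquad \mathsf B=\mathsf b+\beta .$$

The brackets denote Wick contraction with $\langle\alpha^i(x_1)\beta_j(x_2)\rangle=\varepsilon\delta^i_j\eta_{12}$. The term $E\mathbb A$ accounts for the edges ending at boundary vertices.

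## 3. Gluing of lens spaces

### 3.1. The glued state

Let $M'$ be a second solid torus, whose coordinates and fields carry primes. Form $L=M\cup_\varphi M'$ by setting

$$t'=mt+p\theta,\qquad \theta'=nt+q\theta\qquad\text{on }\Sigma .$$

Then $t=qt'-p\theta'$ and $dt'd\theta'=dt\,d\theta$. Inside $L$, the piece $M'$ is oriented by $-\mu'dt'$. It carries the $\mathbb B$-representation:

$$Z_{M'}=e^{-(\mathbb B,\mathsf a')/\varepsilon}\Big\langle e^{\int_{M'}\mathcal V/\varepsilon}\Big\rangle,\qquad 
\mathsf A=\mathsf a'+\alpha',\qquad \mathsf B=\mathsf b'+E'\mathbb B+\beta' .$$

Now $\mathsf a'$ is a combination of $1$ and $dt'$, and $\mathsf b'$ is a combination of $\mu'$ and $\mu'dt'$. The propagator is $+\eta_{21}$, since the change of representation and the change of orientation each contribute a sign.

The states are glued by integrating $Z_MZ_{M'}$ against $e^{(\mathbb B,\mathbb A)/\varepsilon}$. This contracts $\mathbb A^i$ and $\mathbb B_j$ to $\varepsilon\delta^i_j\delta_\Sigma$, where $\delta_\Sigma$ is the kernel of the identity. The residual fields are then reduced: their 2-form components are set to zero, and their 1-form components are integrated out.

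By definition, $\varepsilon w_2$ is the part of the logarithm of the reduced state that has two interaction vertices.

### 3.2. The glued propagator

By (2.5),

$$\kappa:=E(dt')=m\,dt+p\,\psi,\qquad \kappa':=E'(dt)=q\,dt'-p\,\psi'.$$

**Lemma 3.1.** *The reduced state is given by Wick contraction on $L$ with $\langle\mathsf A^i(x_1)\mathsf B_j(x_2)\rangle=\varepsilon\delta^i_j\hat\eta_{12}$, where*

$$\hat\eta_{12}=\begin{cases}
\eta_{12}-\frac1p\kappa_1\,dt_2&\text{on }M\times M,\\[2pt]
\eta_{21}-\frac1p\,dt'_1\,\kappa'_2&\text{on }M'\times M',\\[2pt]
-\frac1p\,dt'_1\,dt_2&\text{on }M'\times M,\\[2pt]
G-\frac1p\kappa_1\kappa'_2&\text{on }M\times M',
\end{cases}
\qquad G=\int_{y\in\Sigma}\eta(x_1,y)\,\eta(x_2,\varphi(y)).$$

*The remaining residual fields enter as backgrounds of form degree $0$ or $3$.*

*Proof.* Complete the square:

$$(\mathbb B,\mathbb A)-(\mathsf b,\mathbb A)-(\mathbb B,\mathsf a')=(\mathbb B-\mathsf b,\mathbb A-\mathsf a')-(\mathsf b,\mathsf a').$$

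Suppress the factor $\varepsilon\delta^i_j$. The fields $\mathbb A_0=\mathbb A-\mathsf a'$ and $\mathbb B_0=\mathbb B-\mathsf b$ contract to $\delta_\Sigma$. The last term involves only the 1-form components of $\mathsf a'$ and $\mathsf b$. Since $\int_\Sigma dt\,dt'=p$, these contract to $-\frac1p\,dt'_1dt_2$.

Now substitute $E\mathbb A=E\mathbb A_0+E\mathsf a'$ and $E'\mathbb B=E'\mathbb B_0+E'\mathsf b$, and add the independent contractions. The last assertion follows from $E(1)=E'(1)=1$. ∎

**Lemma 3.2.** *Let $T$ equal $-\psi\,dt$ on $M$ and $-\psi'dt'$ on $M'$. Set*

$$w_{\rm op}=\frac12\int_{L\times L}\hat\eta_{12}^2\,\hat\eta_{21},\qquad 
w_{\rm al}=-\frac16\int_{L\times L}\hat\eta_{12}^3,\qquad 
w_{\rm db}=\int_{L\times L}T_1\,\hat\eta_{12}\,T_2 .$$

*Then $w_2$ equals $e(\mathfrak g)w_{\rm op}+e'(\mathfrak g)w_{\rm al}$ plus a multiple of $w_{\rm db}$.*

*Proof.* A connected two-vertex graph with $k\ge1$ edges and $l$ background 3-forms contributes only if $2k+3l=6$. Hence $k=3$, and the graph is a Theta graph or a dumbbell. The loops of a dumbbell carry $\hat\eta(x,x)$ with $\eta(x,x)$ omitted, which is $T$.

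There are six Theta contractions, and sorting the six odd fields into pairs gives a minus sign. The numerical factor is therefore $-\frac12\cdot\frac6{36}=-\frac1{12}$. An edge carries $\hat\eta_{12}$ or $-\hat\eta_{21}$ according to its direction, so the total is

$$-\frac1{12}\int_{L\times L}\Big(e'\hat\eta_{12}^3-3e\,\hat\eta_{12}^2\hat\eta_{21}+3e\,\hat\eta_{12}\hat\eta_{21}^2-e'\hat\eta_{21}^3\Big).$$

Exchanging the two points reverses the orientation of $L\times L$. This turns the expression into $e\,w_{\rm op}+e'w_{\rm al}$. ∎

### 3.3. A closed formula

The only block of $\hat\eta$ that is not yet explicit is $M\times M'$. We pull it back along the $p$-fold covering

$$P=D\times D\times\Sigma\longrightarrow M\times M',\qquad 
(u,u',y)\longmapsto\big((t,ue^{2\pi i\theta}),\,(t',u'e^{2\pi i\theta'})\big),$$

where $(t,\theta)$ and $(t',\theta')$ are the two sets of coordinates of $y$. Put $\rho=|u|^2$, $\rho'=|u'|^2$ and

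$$\nu=d\theta\,dt=d\theta'dt'=\tfrac1p\,dt'dt .$$

The orientation form $\mu\,dt\cdot(-\mu'dt')$ pulls back to $p\,\mu(u)\mu(u')\nu$. We orient $P$ by this form, so that

$$\int_P\mu(u)\mu(u')\,\nu=1,\qquad \int_{M\times M'}=\frac1p\int_P.\tag{3.1}$$

Define

$$\chi=\psi(z)-d\theta=\psi(u)+(\rho-1)\,d\theta,\qquad N=\lambda(u^p),\tag{3.2}$$

and define $\chi'$ and $N'$ in the same way from the primed variables. For $j\in\mathbb Z/p$ let $\ell_j=\lambda_{j/p}(u)$ and $\ell'_j=\lambda_{qj/p}(u')$. The power series of $\lambda$ gives $\sum_j\ell_j=N$ and $\sum_j\ell'_j=N'$.

**Proposition 3.3.** *On $P$ we have $\hat\eta_{21}=-\nu$ and $\hat\eta_{12}=-Q$, where $Q=\Omega+X+X'+Y$ and*

$$\Omega=\sum_j d\ell_j\,d\ell'_j,\qquad X=d(N'\chi),\qquad X'=-d(N\chi'),\qquad Y=\nu+\chi\,dt+\chi'dt'.$$

*Proof.* The formula for $\hat\eta_{21}$ is the third case of Lemma 3.1.

To compute $G$, write its integration variable as $y+v$. Let $v$ have coordinates $(\tau,\sigma)$, and put $(\tau',\sigma')=\varphi(\tau,\sigma)$. By (2.2) and (2.4), the integrand is

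$$\big(\delta(\tau)\,d\tau\,\zeta+((\tau))\,d\chi\big)\big(\delta(\tau')\,d\tau'\,\zeta'+((\tau'))\,d\chi'\big),\qquad \zeta=d\sigma+d\lambda_\sigma(u)-\chi,$$

with $\zeta'$ defined likewise. Since $p\ne0$, the functions $\tau,\tau'$ are local coordinates, so the product needs no regularization. Consider its four terms.

- The term with two delta functions is supported at the $p$ points $\tau=0$, $\sigma=j/p$. There $\sigma'=qj/p$, and $d\tau\,d\tau'$ is positively oriented.
- In the term with $\delta(\tau)$ alone we have $\tau'=p\sigma$. The Poisson integral of $((p\sigma))$ is $N$, so this term gives $N\,d\chi'$.
- In the term with $\delta(\tau')$ alone we have $\tau=-p\sigma'$, so it gives $-N'd\chi$.
- The last term has degree zero along the fiber and gives nothing.

Therefore

$$G=-\sum_j(d\ell_j-\chi)(d\ell'_j-\chi')+N\,d\chi'-N'd\chi=-\Omega-X-X'-p\,\chi\chi'.$$

On $P$ we also have $\kappa=dt'+p\chi$ and $\kappa'=dt-p\chi'$, whence $\frac1p\kappa\kappa'=Y-p\,\chi\chi'$. The terms $p\,\chi\chi'$ cancel in $G-\frac1p\kappa\kappa'$. ∎

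*Remark 3.4 (A check on signs).* Let $\mathrm{vol}=\mu\,dt$ and $\mathrm{vol}'=-\mu'dt'$ be the unit volume forms of $M$ and $M'$, extended by zero. The formulas above give $d\hat\eta_{12}=\delta_L-\mathrm{vol}_1+\mathrm{vol}'_2$ on each of the four blocks, as required of a propagator on $L$.

*Remark 3.5 (Convergence and order of integration).* The only unbounded factors in $Q$ are the forms $d\lambda_\sigma(u)=O(|u-e^{2\pi i\sigma}|^{-1})$ and their primed versions. A nonzero product contains at most two of them on each disk. If their poles coincide, the product is the square of a 1-form and vanishes. For distinct poles $a,b$ we have

$$\int_D\frac{\mu(u)}{|u-a|\,|u-b|}=O\big(1+\big|\log|a-b|\big|\big).$$

Thus all the integrals below converge absolutely.

The same estimate applies before the boundary vertices are integrated out, once the delta functions are resolved. The only further unbounded factors are Poisson kernels, which have mass one, and the logarithm is integrable when a pole moves along the circle. By Fubini's theorem, integrating the bulk vertices first, as in [CMW18], gives the same result. The vanishing for coinciding poles is their convention $((0))=f(0)=0$, as Lemma 4.1 shows.

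## 4. Weights of the oriented Theta graphs

### 4.1. Three integrals over the disk

**Lemma 4.1.** *For fixed $x\in\mathbb R$,*

$$\int_D d\lambda\,d\lambda_x=-((x)),\qquad 
\int_D\rho\,d\lambda\,d\lambda_x=-f(x),\qquad 
\int_D d(N^2)\,\psi=\frac p{2\pi^2}H_{1/p}.$$

*Proof.* Write $u=\sqrt\rho\,e^{2\pi i\vartheta}$. Then $\psi=\rho\,d\vartheta$, $\mu=d\rho\,d\vartheta$ and $\lambda=-\frac1\pi\sum_{k\geq1} k^{-1}\rho^{k/2}\sin2\pi k\vartheta$.

The first two identities are trivial for $x\in\mathbb Z$. Otherwise put $\omega=e^{2\pi ix}$. By orthogonality, the coefficient of $\mu$ in $d\lambda\,d\lambda_x$ has angular mean

$$\frac1\pi\sum_{k\ge1}\rho^{k-1}\sin2\pi kx=\frac1\pi\operatorname{Im}\frac{\omega}{1-\rho\omega}.$$

The integrals of $\omega/(1-\rho\omega)$ against $d\rho$ and $\rho\,d\rho$ over $[0,1]$ are $-\log(1-\omega)$ and $-1-\bar\omega\log(1-\omega)$. Both identities now follow from $\log(1-\omega)=\log|2\sin\pi x|+i\pi((x))$.

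The angular mean of $N^2$ is $R(\rho)=\frac1{2\pi^2}\sum_{k\geq1}\rho^{pk}/k^2$. The third integral is therefore

$$\int_0^1\rho\,dR=\frac1{2\pi^2}\sum_{k\ge1}\frac{p}{k(pk+1)}.\qquad∎$$

### 4.2. Both vertices in one solid torus

On $M\times M$, Lemma 3.1 and (2.3) give $\hat\eta_{12}^2=-\frac2p\eta_{12}\kappa_1dt_2$. Using (2.3) again, together with $\kappa\,dt=p\,\psi\,dt$, we obtain

$$\hat\eta_{12}^3=0,\qquad T_1\hat\eta_{12}T_2=0,\qquad 
\hat\eta_{12}^2\hat\eta_{21}=\frac{2m}p((t_1-t_2))^2\,\mu_1dt_1\,\mu_2dt_2 .$$

On $M'\times M'$ we start from $\hat\eta_{12}^2=-\frac2p\eta_{21}\,dt'_1\kappa'_2$ and obtain the same formulas with $q$ in place of $m$. Since $\int_0^1((t))^2dt=\frac1{12}$, these two blocks contribute $\frac{q+m}{12p}$ to $w_{\rm op}$, and nothing to $w_{\rm al}$ or $w_{\rm db}$.

### 4.3. One vertex in each solid torus

On $M'\times M$ all three integrands contain $dt_2$ twice and vanish. By (3.1) and Proposition 3.3,

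$$w_{\rm op}=\frac{q+m}{12p}-\frac1{2p}\int_PQ^2\nu,\qquad 
w_{\rm al}=\frac1{6p}\int_PQ^3,\qquad 
w_{\rm db}=-\int_PQ\,\psi(u)\psi(u')\,\nu.\tag{4.1}$$

*Proof of Theorem 1.1.* We expand (4.1) in monomials in $\Omega,X,X',Y$.

**Averaging.** Rotations of $u$ fix $X$ and $Y$. They average $\Omega$ and $X'$ to zero, because $\lambda$ has mean zero. Likewise, rotations of $u'$ fix $X'$ and $Y$, and average $\Omega$ and $X$ to zero. This gives the following rule.

> (∗) A monomial, multiplied by any rotation-invariant form, has integral zero if exactly one of its factors lies in $\{\Omega,X'\}$, or exactly one lies in $\{\Omega,X\}$.

**Three squares.** We have $\Omega^2=-\sum_{i,j}d\ell_i\,d\ell_j\,d\ell'_i\,d\ell'_j$. Applying Lemma 4.1 on each disk and putting $k=j-i$ gives

$$\int_P\Omega^2\nu=-p\,s(q,p),\qquad \int_P(\rho+\rho')\,\Omega^2\nu=-p\,F.\tag{4.2}$$

In the second identity we used $mq\equiv1\pmod p$ to rewrite $\sum_k f(k/p)((qk/p))$ as $\sum_k((k/p))f(mk/p)$.

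By (3.2), $(d\chi)^2=0$ and $\chi\,d\chi=-d\theta\,\mu(u)$, and similarly for $\chi'$. Hence

$$X^2=-d(N'^2)\,d\theta\,\mu(u),\qquad X'^2=-d(N^2)\,d\theta'\,\mu(u').\tag{4.3}$$

**The dumbbell.** Rule (∗) removes $\Omega$, $X$ and $X'$, and $Y\nu=0$. Thus $w_{\rm db}=0$.

**The weight $w_{\rm op}$.** In $Q^2\nu$, rule (∗) leaves only the four squares. Of these, $X^2\nu=X'^2\nu=Y^2\nu=0$. By (4.1) and (4.2),

$$w_{\rm op}=\frac{q+m}{12p}+\frac12s(q,p).$$

**The weight $w_{\rm al}$.** Rule (∗) leaves

$$\int_PQ^3=\int_P\Big(\Omega^2(\Omega+3X+3X'+3Y)+3(X^2+X'^2)Y+6\,\Omega XX'+\big(X^3+X'^3+Y^3\big)\Big).$$

We take the four groups in turn.

1. The form $\Omega^2$ has top degree on $D\times D$, so only the $\nu$-component of the other factor matters. For $\Omega$, $X$ and $X'$ this component is zero. For $Y$ it is $(\rho+\rho'-1)\nu$, by (3.2). By (4.2) the group contributes $3p\,(s(q,p)-F)$.

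2. We have $d\theta\,dt'=m\nu$ and $d\theta'dt=q\nu$. With (4.3) this gives
$$X^2Y=m\,d(N'^2)\,\psi(u')\,\mu(u)\,\nu,\qquad X'^2Y=q\,d(N^2)\,\psi(u)\,\mu(u')\,\nu .$$
By Lemma 4.1 the group contributes $3p\,\frac{q+m}{2\pi^2}H_{1/p}$.

3. Multiplying $u$ by a $p$-th root of unity fixes $X$ and $X'$. Averaging over these roots replaces $\Omega$ by $\frac1p\,dN\,dN'$, and
$$dN\,dN'\,XX'=-NN'\,dN\,dN'\,d\chi\,d\chi' .$$
Since $d\chi=\mu(u)+d\rho\,d\theta$, the integral over $u$ is a multiple of $\int_D d(N^2)\,d\rho$. This vanishes on integrating over the angle.

4. By (4.3), $X^3=X'^3=0$. Every term of $Y$ contains $dt$ or $dt'$, so $Y^3=0$ as well.

Dividing by $6p$ gives the stated value of $w_{\rm al}$. Lemma 3.2 and the observation after (2.1) complete the proof. ∎

## 5. Comparing to existing results

The weight $w_{\rm op}$ agrees with [CMW18]. For the coefficient of $e'(\mathfrak g)$, that paper contains two expressions which differ from each other. All references are to the arXiv version.

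| Source | Coefficient of $e'(\mathfrak g)$ |
|---|---|
| [CMW18], Theorem 1.1 | $\frac12s(q,p)+F+\frac{q+m}{2\pi^2}H_{1/p}$ |
| [CMW18], effective action at the end of §7.2 | $\frac12\big(s(q,p)+F+\frac{p+m}{2\pi^2}H_{1/p}\big)$ |
| Theorem 1.1 above | $\frac12\big(s(q,p)-F+\frac{q+m}{2\pi^2}H_{1/p}\big)$ |

Our computation confirms the overall factor $\frac12$ of the second line and the numerator $q+m$ of the first. The sign of $F$ differs from both.

We have not retraced the calculations of [Wer18]. We note, however, that [CMW18, Lemma 5.1] has $E(dt)=dt$ together with $E(d\theta)=-\psi$. The relative sign must be the one in (2.5), because $E$ extends boundary forms and $\psi$ restricts to $d\theta$.

The discrepancy already shows on $S^3$. For $m=p=q=1$ and $n=0$ we get $w_{\rm al}=1/(2\pi^2)$, in agreement with the second line, while the first line gives $1/\pi^2$.

This changes $w_2$ whenever $e'(\mathfrak g)\neq0$. For an example, take $\mathfrak g=\mathfrak{so}(3)\oplus\mathfrak{so}(3)$ with the form $4K\oplus(-K)$, where $K$ is the Killing form. Let $V=\{(x,2x)\}$ and $W=\{(x,-2x)\}$. On these three-dimensional subspaces, $c$ restricts to $-4$ and $12$ times $K(\cdot,[\cdot,\cdot])$ respectively, so $e'(\mathfrak g)\ne0$.

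## 6. Conclusions and outlook

Both weights come from the single form $Q$. The sums $s(q,p)$ and $F$ arise from $\Omega^2$, and the harmonic number arises from $X^2$ and $X'^2$.

The regularization of the circle propagator was used only in Section 4.2, where both vertices lie in the same solid torus. We took it as part of the definition, as [CMW18] does. Whether it arises as a limit of smooth gauges is a separate question, which we have not addressed.
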